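# Arimoto-Rényi Conditional Entropy and the Decoding of Erasure Codes beyond the Cutoff Rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper compares noisy channels with the erasure channel by means of the Arimoto-Rényi conditional entropy of order $\alpha\in(\frac12,1)$. For the binary symmetric channel and each such order, we find the least erasure probability for which the comparison holds for all blocklengths and input distributions. The same analysis gives the best constant in Samorodnitsky's inequality for the $\ell_q$ norms of noisy Boolean-cube functions for $1<q<2$, the range in which it was unknown. As a consequence, linear codes that achieve the capacity of the erasure channel, including BCH codes, are reliable up to a rate strictly above the cutoff rate of every nontrivial binary-input symmetric channel. For a binary symmetric channel with Bhattacharyya parameter $Z$, an erasure probability of $\frac{13}{12}Z$ suffices for every linear code, and no erasure probability below $Z$ does. The previous requirement, $\log_2(1+Z)$, approaches $1.44Z$ at low noise.

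## I. Introduction

In the problem of deducing error correction from erasure correction, we are given:

- a binary linear code of blocklength $n$, about which we know only its performance over the binary erasure channel BEC$(\epsilon)$; and
- a binary-input memoryless symmetric (BMS) channel $W$, such as the binary symmetric channel BSC$(p)$.

We ask how good $W$ must be for the code to be reliable over it. Erasure decoding is a monotone property of the set of erased positions, and it can be analyzed for many algebraic codes whose behavior under errors is out of reach. For these codes, such a comparison is the main source of guarantees at constant rate and constant noise.

Logarithms are in base 2. We write $Z(W)$ for the Bhattacharyya parameter of $W$, so that its cutoff rate is $R_0=1-\log(1+Z(W))$.

### A. Existing results involving the erasure channel

1. Kudekar *et al.* [1] showed that codes with doubly transitive permutation groups achieve the capacity of the BEC under bit-MAP decoding. For BCH and Reed-Muller codes they also treated block-MAP decoding.
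2. Reeves and Pfister [2] and Abbe and Sandon [3] proved that Reed-Muller codes achieve the capacity of every BMS channel. Their proofs use the recursive structure of these codes.
3. For message passing on trees, $W$ is at least as good as BEC$(Z(W))$. This fact underlies the analyses of LDPC and polar codes in [4] and [5].
4. For general linear codes, Hązła, Samorodnitsky and Sberlo [6] showed that reliability over BEC$(\epsilon)$ carries over to $W$ if $\log(1+Z(W))<\epsilon$. (For the block error probability, a mild condition on the minimum distance is needed.) For the codes in Item 1, this is the condition $R<R_0$. To our knowledge, no larger rate has been established over the BSC for BCH codes or for doubly transitive codes in general.
5. Kougang-Yombi and Hązła [7] obtained bounds that use the minimum distance together with the erasure performance.

### B. Existing bounds involving Rényi's information measures

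Item 4 rests on an inequality for nonnegative functions on $\{0,1\}^n$. Let $T_\beta$ be the noise operator with correlation $\beta$, and let $S$ contain each coordinate independently with probability $\lambda$. With norms taken under the equiprobable measure, the inequality reads

$$\log\|T_\beta f\|_q\le \mathbb E\big[\log\|\mathbb E(f|S)\|_q\big],\tag{1}$$

where $\mathbb E(f|S)$ averages $f$ over the coordinates outside $S$.

6. Samorodnitsky proved an entropy version of (1) with $\lambda=\beta^2$ [8]. He then proved (1) with a suboptimal $\lambda$ for all $q>1$ [9], and with the best $\lambda$ for integers $q\ge2$ [10].
7. Abawonse, Hązła and O'Donnell [11] found the best $\lambda$ for all real $q\ge2$ and for general alphabets. The range $1<q<2$ was left undetermined.
8. Pathegama and Barg [12] applied (1) to the Rényi resolvability of Reed-Muller codes. Hirche [13] studied Rényi versions of Mrs. Gerber's lemma.

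For linear codes, the exponent $q$ in (1) corresponds to the order $1/q$ of Arimoto's conditional entropy [14]. Order $\frac12$ is the Bhattacharyya union bound, which fails above $R_0$ for every code. Higher rates therefore call for the orders that are missing from Items 6 and 7.

Our approach is taken from Sason and Verdú [15]. To relate the Arimoto-Rényi conditional entropy to the error probability without a chain rule, they express it through the expected $\ell_\alpha$ norm of the posterior. They bound this norm for each observation by solving an extremal problem with no observations, and then average with a convex or concave envelope [15, Theorems 3 and 11]. We apply these steps to one coordinate of a codeword at a time, with everything else serving as the observation. Replacing channels one at a time is a known device; see [9], [11], [16].

### C. Main results and paper organization

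Section II contains the definitions. Section III solves the extremal problem for one use of the BSC (Theorem 1). Sections IV and V give the main results:

9. A comparison of Arimoto-Rényi conditional entropies, with the best erasure probability, for arbitrary input distributions (Theorem 2);
10. The best constant in (1) for every $q\in(1,2)$ and $\beta\in(0,1)$ (Theorem 3);
11. A non-asymptotic bound on the error probabilities of any linear code, which strictly improves Item 4 for every nontrivial BMS channel (Theorems 4 and 5);
12. A converse showing that, for the BSC, the erasure probability in Item 11 is optimal within a factor of $\frac{13}{12}$ (Theorem 6);
13. Reliability of BCH and other doubly transitive codes above the cutoff rate (Theorem 7).

We do not prove that these codes achieve the capacity of the BSC, and we do not remove the factor $\frac{13}{12}$. Section VI concludes the paper.

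## II. Definitions and Basic Properties

Throughout, $\alpha\in(0,1)$, $q=1/\alpha$ and $\rho=q-1$. For a nonnegative vector $v$, let $\|v\|_\alpha=(\sum_xv(x)^\alpha)^{1/\alpha}$.

**Definition 1** [14]. For finitely valued $X$ and $Y$, the *Arimoto-Rényi conditional entropy* is

$$H_\alpha(X|Y)=\frac1\rho\log\sum_y\|P_{XY}(\cdot,y)\|_\alpha .\tag{2}$$

A constant $Y$ gives the Rényi entropy $H_\alpha(X)$. The Rényi entropy of $(p,1-p)$ is denoted by $h_\alpha(p)$.

We use two known facts. First, $H(X|Y)\le H_\alpha(X|Y)$ by monotonicity in the order [15, Proposition 1]. Second, the minimum probability of error in guessing $X$ from $Y$ is at most $\frac12H(X|Y)$ [17].

**Definition 2.** The *erasure coefficient of order* $\alpha$ of a channel $W$ from $X$ to $Y$ is

$$\eta_\alpha(W)=\sup_{P_X}\frac{H_\alpha(X|Y)}{H_\alpha(X)}\in[0,1],\tag{3}$$

where the supremum is over the nondeterministic input distributions. We write $\eta_\alpha(p)$ for the coefficient of BSC$(p)$.

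For $p\in(0,\frac12)$, let $Z=2\sqrt{p(1-p)}$, $\ell=\ln\frac{1-p}p$, and

$$z_\alpha(p)=p^\alpha(1-p)^{1-\alpha}+p^{1-\alpha}(1-p)^\alpha=Z\cosh\big((\alpha-\tfrac12)\ell\big).\tag{4}$$

The first expression also defines $z_\alpha(p)$ at $p\in\{0,\frac12\}$.

**Definition 3.** For $x\in[-1,1]$, $\beta\in(0,1)$ and $\tau\in(0,1]$, let

$$\Lambda(x)=\log\frac{(1+x)^q+(1-x)^q}2,\qquad\psi(x)=x\Lambda'(x),\qquad\sigma(\tau)=\frac{\psi(\beta\tau)}{\psi(\tau)}.\tag{5}$$

The function $\Lambda$ is even and increases on $[0,1]$ from $0$ to $\rho$. Moreover,

$$\frac{d}{d\tau}\Lambda(\beta\tau)=\sigma(\tau)\Lambda'(\tau),\qquad\sigma(0^+)=\beta^2.\tag{6}$$

Substituting $x=\tanh a$ gives $\Lambda(x)=\log\cosh qa-q\log\cosh a$, and hence

$$\psi(\tanh a)=\frac q{\ln2}\,\frac{\sinh a\,\sinh\rho a}{\cosh qa}=\frac q{2\ln2}\left(1-\frac{\cosh(1-\rho)a}{\cosh qa}\right).\tag{7}$$

## III. A Single Use of the Binary Symmetric Channel

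Both optimal constants in this paper follow from the next lemma. Let $q_0=\frac{\sqrt{13}-1}2\approx1.303$.

**Lemma 1.** Let $q\in(1,2)$ and $\beta\in(0,1)$. There is $\tau_0\in[0,1)$ such that $\sigma'>0$ on $(0,\tau_0)$ and $\sigma'<0$ on $(\tau_0,1)$. Furthermore, $\tau_0=0$ if and only if $q\le q_0$.

*Proof.* See Appendix A. ∎

**Theorem 1.** For $\alpha\in[\frac12,1)$ and $p\in[0,\frac12]$,

$$\eta_\alpha(p)=\max\{h_\alpha(p),\,z_\alpha(p)\}.\tag{8}$$

*Proof.* The cases $p\in\{0,\frac12\}$ are immediate. Let $p\in(0,\frac12)$ and $\alpha>\frac12$. By symmetry, we may take $P_X=(1-\pi,\pi)$ with $\pi\in(0,\frac12]$. Define $\tau\in[0,1)$ and $\beta\in(0,1)$ by

$$\frac{1-\tau}{1+\tau}=\Big(\frac\pi{1-\pi}\Big)^\alpha,\qquad\frac{1-\beta}{1+\beta}=\Big(\frac p{1-p}\Big)^\alpha .\tag{9}$$

The masses of $X$ are then $(1\pm\tau)^q\,2^{-1-\Lambda(\tau)}$, and the transition probabilities are $(1\pm\beta)^q\,2^{-1-\Lambda(\beta)}$. Substitution in (2) yields

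$$\rho H_\alpha(X)=\Lambda(1)-\Lambda(\tau),\tag{10}$$

$$\rho H_\alpha(X|Y)=\Lambda(1)-\Lambda(\tau)-\Lambda(\beta)+\Lambda(\beta\tau).\tag{11}$$

Consequently,

$$1-\eta_\alpha(p)=\inf_{\tau\in[0,1)}\frac{\Lambda(\beta)-\Lambda(\beta\tau)}{\Lambda(1)-\Lambda(\tau)}.\tag{12}$$

At $\tau=0$, the ratio equals $\Lambda(\beta)/\rho=1-h_\alpha(p)$. As $\tau\to1$, it tends to $\sigma(1)$ by (6). If $\beta=\tanh b$, then (9) gives $qb=\ell/2$ and $(1-\rho)b=(\alpha-\frac12)\ell$. Hence (4) and (7) give $\sigma(1)=1-z_\alpha(p)$.

It remains to show that the ratio is never below $\lambda=\min\{1-h_\alpha(p),\sigma(1)\}$. By (6),

$$F(\tau):=\Lambda(\beta)-\Lambda(\beta\tau)-\lambda\big(\Lambda(1)-\Lambda(\tau)\big)=\int_\tau^1(\sigma(t)-\lambda)\Lambda'(t)\,dt.\tag{13}$$

By Lemma 1, $\sigma-\lambda$ is increasing on $(0,\tau_0)$, and it is at least $\sigma(1)-\lambda\ge0$ on $(\tau_0,1)$. It therefore changes sign at most once, from negative to positive. Thus $F$ is first nondecreasing and then nonincreasing. Since $F(0)\ge0$ and $F(1)=0$, we obtain $F\ge0$.

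For $\alpha=\frac12$, the right side of (8) is $h_{1/2}(p)=\log(1+Z)$. The upper bound follows by letting $\alpha\downarrow\frac12$ for each fixed $P_X$, and the equiprobable input attains it. ∎

**Remark 1.** The two terms in (8) come from the equiprobable input and from nearly deterministic inputs, respectively. The first improves as $\alpha$ grows, while the second deteriorates to the trivial value $z_1(p)=1$. This is why the best order lies strictly between $\frac12$ and $1$.

## IV. Arimoto-Rényi Conditional Entropy and Erasures

### A. Arbitrary input distributions

We first add an observation to the inequality that defines $\eta_\alpha$.

**Lemma 2.** Let $(U,X,T)$ be finitely valued, and let $Y$ be the output of $W$ with input $X$, conditionally independent of $(U,T)$ given $X$. If $\epsilon\in[\eta_\alpha(W),1]$, then

$$H_\alpha(U,X|T,Y)\le\epsilon\,H_\alpha(U,X|T)+(1-\epsilon)\,H_\alpha(U,X|T,X).\tag{14}$$

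*Proof.* By (2), (3) and homogeneity, every nonnegative vector $v$ on the input alphabet satisfies

$$\sum_y\|v(\cdot)W(y|\cdot)\|_\alpha\le\|v\|_\alpha^\epsilon\,\|v\|_1^{1-\epsilon}.\tag{15}$$

Let $v_t(x)=\|P_{UXT}(\cdot,x,t)\|_\alpha$. Then

$$2^{\rho H_\alpha(U,X|T,Y)}=\sum_t\sum_y\|v_t(\cdot)W(y|\cdot)\|_\alpha\tag{16}$$

$$\le\sum_t\|v_t\|_\alpha^\epsilon\,\|v_t\|_1^{1-\epsilon}\tag{17}$$

$$\le\Big(\sum_t\|v_t\|_\alpha\Big)^\epsilon\Big(\sum_t\|v_t\|_1\Big)^{1-\epsilon},\tag{18}$$

where (16) holds because $W(y|x)$ factors out of the norm over $u$; (17) is (15); and (18) is Jensen's inequality for the concave function $s\mapsto s^\epsilon$, with weights proportional to $\|v_t\|_1$. By (2), the two sums in (18) are $2^{\rho H_\alpha(U,X|T)}$ and $2^{\rho H_\alpha(U,X|T,X)}$. ∎

**Theorem 2.** Let $X^n$ have an arbitrary distribution, and let $Y^n$ be obtained by sending its coordinates through independent finite channels $W_1,\dots,W_n$. Let the random set $S$ omit each $j$ independently with probability $\epsilon_j\ge\eta_\alpha(W_j)$. Then

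$$H_\alpha(X^n|Y^n)\le\sum_{A}\mathbb P[S=A]\;H_\alpha(X^n|X_A).\tag{19}$$

The bound does not hold for all input distributions if some $\epsilon_j<\eta_\alpha(W_j)$.

*Proof.* For $j=0,\dots,n$, let

$$a_j=\sum_{A\subseteq\{1,\dots,j\}}\mathbb P\big[S\cap\{1,\dots,j\}=A\big]\;H_\alpha(X^n|X_A,Y_{j+1}^n).$$

For each $A\subseteq\{1,\dots,j-1\}$, apply Lemma 2 with $X=X_j$, with $U$ the other inputs, and with $T=(X_A,Y_{j+1}^n)$. Averaging over $A$ gives $a_{j-1}\le a_j$, and (19) is the inequality $a_0\le a_n$.

If only $X_j$ is random, then (19) reduces to $H_\alpha(X_j|Y_j)\le\epsilon_jH_\alpha(X_j)$. This proves the last claim. ∎

### B. The best constant for noisy functions

**Theorem 3.** Let $q\in(1,2)$ and $\beta\in(0,1)$. Inequality (1) holds for all $n$ and all nonzero $f\ge0$ if and only if $\lambda\ge\lambda_q(\beta)$, where:

a) if $q\le q_0$, then $\lambda_q(\beta)=\beta^2$;

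b) if $q>q_0$ and $\sigma(1)\ge\Lambda(\beta)/\Lambda(1)$, then $\lambda_q(\beta)=\Lambda(\beta)/\Lambda(1)=1-h_q\big(\frac{1-\beta}2\big)$;

c) otherwise, $\lambda_q(\beta)=\sigma(\tau^*)$, where $\tau^*$ is the unique solution in $(0,1)$ of $\sigma(\tau)\Lambda(\tau)=\Lambda(\beta\tau)$.

*Proof.* As in [9] and [11], the problem reduces to one dimension; we include the argument for completeness. Let $\chi_j=(-1)^{x_j}$. For $n=1$ and $f=1+\tau\chi_1$, inequality (1) is

$$\Lambda(\beta\tau)\le\lambda\Lambda(\tau).\tag{20}$$

Conversely, suppose that (20) holds for all $\tau\in[-1,1]$. Write a function $g\ge0$ as $w(1+\tau\chi_j)$, where $w$ is the average of $g$ over $x_j$, and neither $w$ nor $\tau$ depends on $x_j$. If $T_{\beta,j}$ applies noise to coordinate $j$ only, then

$$\|T_{\beta,j}g\|_q^q=\mathbb E\big[w^q2^{\Lambda(\beta\tau)}\big]\le\mathbb E\big[w^q2^{\lambda\Lambda(\tau)}\big]\le\|g\|_q^{q\lambda}\,\|w\|_q^{q(1-\lambda)},$$

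by (20) and Hölder's inequality. Operators on different coordinates commute, so taking logarithms and treating the coordinates in turn gives (1).

The best constant is therefore the supremum of $G(\tau)=\Lambda(\beta\tau)/\Lambda(\tau)$ over $(0,1]$. By (6), $G(\tau)$ is an average of $\sigma$ over $(0,\tau)$.

If $q\le q_0$, then $\sigma$ decreases from $\beta^2$ by Lemma 1, which proves a).

If $q>q_0$, note that $G'$ has the sign of $N(\tau)=\sigma(\tau)\Lambda(\tau)-\Lambda(\beta\tau)$. We have $N(0^+)=0$ and $N'=\sigma'\Lambda$. By Lemma 1, $N$ first strictly increases and then strictly decreases. If $N(1)\ge0$, then $G$ is increasing, which gives b). Otherwise, $N$ has exactly one zero $\tau^*\in(0,1)$, at which $G$ is maximal and equal to $\sigma(\tau^*)$. ∎

**Remark 2.** Case a) shows that the constant of the entropy inequality [8] persists exactly up to $q=q_0$. Case b) identifies precisely when the formula of [10] and [11] remains valid below $q=2$.

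## V. Linear Codes

Let $X^n$ be equiprobable on a binary linear code $\mathcal C$ of dimension $k$. Denote by $P_B(W)$ the block-MAP error probability over $W$, and by $P_b(W)$ the bit-MAP error probability averaged over the coordinates.

Given $X_A$, the posterior is equiprobable on a coset of the subcode that vanishes on $A$. Hence $H_\alpha(X^n|X_A)$ is the dimension of that subcode, for every $\alpha$. When all the $\epsilon_j$ equal $\epsilon$, the right side of (19) becomes

$$D(\epsilon)=\mathbb E\big[\dim\{c\in\mathcal C:c_j=0\text{ for all }j\in S\}\big].\tag{21}$$

This is the Shannon equivocation of the code over BEC$(\epsilon)$. It is a nondecreasing polynomial in $\epsilon$, with derivative at most $n$. It is at most $n$ times the average probability that a bit remains erased after decoding.

### A. Upper bounds on the error probability

Every BMS channel is equivalent to a BSC whose crossover probability $\mathsf p\in[0,\frac12]$ is drawn independently at each use and revealed to the receiver [18]. Define

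$$\epsilon^*(W)=\inf_{\alpha\in[\frac12,1)}\mathbb E\big[\max\{h_\alpha(\mathsf p),z_\alpha(\mathsf p)\}\big].\tag{22}$$

**Theorem 4.** Let $W$ be a BMS channel with capacity $I(W)>0$, and let $\epsilon^*=\epsilon^*(W)$. Every binary linear code satisfies

$$2P_B(W)\le H(X^n|Y^n)\le D(\epsilon^*).\tag{23}$$

Moreover, for $0<s\le1-\epsilon^*$,

$$P_b(W)\le\frac{D(\epsilon^*+s)}{2s\,I(W)\,n}.\tag{24}$$

*Proof.* Fix $\alpha$ and condition on $\mathsf p_1,\dots,\mathsf p_n$. The Shannon equivocation is at most the one of order $\alpha$, to which Theorem 2 applies with $\epsilon_j=\eta_\alpha(\mathsf p_j)$. After averaging over the $\mathsf p_j$, each coordinate is omitted from $S$ independently with probability $\mathbb E[\eta_\alpha(\mathsf p)]$. Theorem 1 and the continuity of $D$ give the right inequality in (23). The left inequality is the bound from [17].

To prove (24), let $Y^{(s)}$ be obtained by erasing each coordinate of $Y^n$ independently with probability $s$. An erasure corresponds to $\mathsf p=\frac12$, so (23) yields

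$$H(X^n|Y^{(s)})\le D(\epsilon^*+s).\tag{25}$$

Let $Y^{(t)}_{\sim j}$ omit coordinate $j$, and let $\pi_j=\mathbb P[X_j=1|Y^{(t)}_{\sim j}]$. Then

$$\frac d{dt}H(X^n|Y^{(t)})=\sum_jI\big(X_j;Y_j\,\big|\,Y^{(t)}_{\sim j}\big)\tag{26}$$

$$\ge2I(W)\sum_j\mathbb E\big[\min\{\pi_j,1-\pi_j\}\big]\tag{27}$$

$$\ge2I(W)\,n\,P_b(W),\tag{28}$$

where (26) holds because the equivocation is affine in the erasure probability of each coordinate; (27) holds because mutual information is concave in the input distribution; and (28) holds because $Y^{(t)}_{\sim j}$ is a degraded version of $Y^n$. Integrating over $t\in[0,s]$ and using (25) gives (24). ∎

**Theorem 5.**

a) Let $W$ be BSC$(p)$ with $p\in(0,\frac12)$. The equation $h_\alpha(p)=z_\alpha(p)$ has a unique solution $\alpha^*\in(\frac12,1)$, and

$$\epsilon^*(W)=h_{\alpha^*}(p)\le\tfrac{13}{12}Z.\tag{29}$$

b) Every BMS channel with $0<Z(W)<1$ satisfies $1-\epsilon^*(W)>R_0$.

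*Proof.* As $\alpha$ goes from $\frac12$ to $1$, the function $h_\alpha(p)$ strictly decreases from $\log(1+Z)$ to a value below $1$. Meanwhile, $z_\alpha(p)$ strictly increases from $Z$ to $1$. Since $Z<\log(1+Z)$, the curves cross exactly once, and the crossing attains (22). The inequality in (29) is proved in Appendix B.

The same argument gives $\epsilon^*<\log(1+Z)$, which is b) for the BSC. If $\mathsf p$ is not deterministic, take $\alpha=\frac12$ in (22). Strict concavity gives

$$\epsilon^*(W)\le\mathbb E\Big[\log\big(1+2\sqrt{\mathsf p(1-\mathsf p)}\big)\Big]<\log(1+Z(W)).\qquad∎$$

### B. A converse

**Theorem 6.** Let $p\in(0,\frac12)$, $0<\epsilon<Z$ and $0<R<1-\epsilon$. There is a sequence of linear codes whose rates tend to $R$, for which $D(\epsilon)\to0$ while $P_B(\mathrm{BSC}(p))\to1$.

*Proof.* Choose $\kappa\in(\epsilon,Z)$ and an even integer $w$. Take the direct sum of $m=\lceil\kappa^{-w}\rceil$ repetition codes of length $w$. Then $D(\epsilon)=m\epsilon^w\to0$ as $w\to\infty$.

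Over the BSC, each component is decoded incorrectly, independently of the others, with probability at least

$$\frac12\binom w{w/2}\big(p(1-p)\big)^{w/2}\ge\frac{Z^w}{2(w+1)}.$$

Since $mZ^w/(w+1)\to\infty$, the block error probability tends to $1$.

Finally, take the direct sum with a much longer linear code whose rate tends to $R$ and whose block erasure probability over BEC$(\epsilon)$ is exponentially small. Random linear codes have this property [18]. The rate now tends to $R$, and both limits are preserved. ∎

Thus the least erasure probability for which (23) holds for all linear codes over BSC$(p)$ lies in $[Z,\frac{13}{12}Z]$.

### C. Doubly transitive and BCH codes

**Theorem 7.** Consider linear codes with $n\to\infty$ whose rates tend to $R\in(0,1)$, and suppose that they achieve the capacity of the BEC under bit-MAP decoding. By [1], this includes all such sequences with doubly transitive permutation groups.

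a) If $R<1-\epsilon^*(W)$, then $P_b(W)\to0$.

b) If $R<1-\epsilon^*(W)$ and the codes are extended primitive narrow-sense BCH codes, then $P_B(W)\le\exp(-\Omega(n/\log n))$.

c) Over BSC$(p)$ with $p\in(0,\frac12)$, for every $\alpha\in[\frac12,\alpha^*]$,

$$\lim_{n\to\infty}\frac1nH_\alpha(X^n|Y^n)=\max\{R-1+h_\alpha(p),\,0\}.\tag{30}$$

*Proof.* By assumption, $D(\epsilon)=o(n)$ for every $\epsilon<1-R$. Item a) follows from (24) with a small fixed $s$.

For b), these BCH codes have minimum distance $d=\Omega(n/\log n)$, and they achieve the capacity of the BEC under block-MAP decoding [1]. We also use the following consequence of a theorem of Tillich and Zémor [19]. If a linear code has block erasure probability at most $\frac12$ over BEC$(\epsilon')$, then this probability is at most $e^{-cd}$ over BEC$(\epsilon)$ for $\epsilon<\epsilon'$, where $c>0$ depends only on $\epsilon$ and $\epsilon'$. Taking $\epsilon^*<\epsilon<\epsilon'<1-R$ gives $D(\epsilon^*)\le ne^{-cd}$, and (23) applies.

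For c), we have $\eta_\alpha(p)=h_\alpha(p)$ when $\alpha\le\alpha^*$. Theorem 2 gives $H_\alpha(X^n|Y^n)\le D(h_\alpha(p))$. Since $D'\le n$, this yields the upper bound in (30). For the lower bound, let $P$ be the distribution of the noise vector. Summing over the $2^{n-k}$ cosets $K$ of the code and using the convexity of $t^q$,

$$2^{\rho H_\alpha(X^n|Y^n)}=\sum_K\Big(\sum_{e\in K}P(e)^\alpha\Big)^q\ge2^{-(n-k)\rho}\,2^{n\rho h_\alpha(p)}.$$

Together with $H_\alpha(X^n|Y^n)\ge0$, this completes the proof. ∎

**Example 1.** Table I lists crossover probabilities for the codes in Theorem 7. Each entry of the third column is verified by evaluating (8) at the indicated order. The fourth column is the limit that Theorem 6 places on comparisons that are valid for all linear codes. It is not a limit for BCH codes.

| $R$ | Cutoff rate [6] | Theorem 7 | $Z=1-R$ | Capacity |
|---|---|---|---|---|
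| 1/4 | 0.1342 | 0.160 ($\alpha=0.625$) | 0.1693 | 0.2145 |
| 1/2 | 0.0449 | 0.061 ($\alpha=0.608$) | 0.0670 | 0.1100 |
| 3/4 | 0.0090 | 0.014 ($\alpha=0.583$) | 0.0159 | 0.0417 |

*Table I. Crossover probabilities of the BSC in Example 1.*

## VI. Conclusions

We have determined the best erasure probability in the comparison (19) for the BSC at all orders in $[\frac12,1)$, and the best constant in (1) for $1<q<2$. These orders yield guarantees that the Bhattacharyya union bound cannot give. In particular, the cutoff rate is not the limit of what erasure performance implies for a linear code, and BCH codes are reliable above it.

Two questions remain. The first is whether $\epsilon^*(W)$ can be replaced by $Z(W)$ in (23). By Theorem 1, no single order achieves this for the BSC. The second is whether doubly transitive codes achieve the capacity of the BSC. Theorem 6 shows that, for the block error probability, a proof must use more than their erasure threshold.

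## Appendix A: Proof of Lemma 1

Let $\omega(x)=x\psi'(x)/\psi(x)$, which is positive by (7). With $x=\tanh a$, differentiating (7) gives

$$\omega=\sinh a\cosh a\,\big(\coth a+\rho\coth\rho a-q\tanh qa\big)=\frac{\cosh a\,(\sinh2\rho a+\rho\sinh2a)}{2\cosh qa\,\sinh\rho a}.$$

Converting the products to sums, we obtain

$$2\omega=\frac{\rho\sinh3a+\sinh(2\rho+1)a+\rho\sinh a+\sinh(2\rho-1)a}{\sinh(2\rho+1)a-\sinh a}.\tag{31}$$

*Step 1: $\omega$ takes each value at most twice on $(0,1)$.* For $c>0$, the equation $2\omega=c$ is equivalent to

$$\sum_{m\text{ odd}}g(m)\frac{a^m}{m!}=0,$$

where

$$g(m)=\rho\,3^m+(1-c)(2\rho+1)^m+(\rho+c)+\operatorname{sgn}(2\rho-1)\,|2\rho-1|^m .\tag{32}$$

The last term is omitted if $\rho=\frac12$. Since $\rho\in(0,1)$, the bases satisfy $3>2\rho+1>1>|2\rho-1|$.

We use two forms of Descartes' rule [20, Part V]. An exponential sum has no more real zeros than there are sign changes among its coefficients, ordered by base. An entire power series has no more positive zeros than there are sign changes among its coefficients.

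Regard $m$ in (32) as a real variable.

- If $\rho\ge\frac12$, the coefficients in (32) change sign at most twice, so $g$ has at most two real zeros.
- If $\rho<\frac12$, then $g$ has at most three real zeros. One of them is negative, because $g(0)=2\rho>0$ and $g(m)\to-\infty$ as $m\to-\infty$.

In both cases, the sequence $g(1),g(3),g(5),\dots$ changes sign at most twice. It is not identically zero, so the power series has at most two positive zeros.

*Step 2: the shape of $\omega$.* By (31), $\omega(x)\to\infty$ as $x\to1$. Suppose that $x_1<x_2<x_3$ and $\omega(x_2)>\max\{\omega(x_1),\omega(x_3)\}$. Then a value slightly below $\omega(x_2)$ is taken three times, contrary to Step 1. Hence there is $x_0\in[0,1)$ such that $\omega$ strictly decreases on $(0,x_0)$ and strictly increases on $(x_0,1)$.

Expanding (31) at $a=0$ gives

$$\omega=2+\tfrac23(1-3\rho-\rho^2)\,a^2+O(a^4).$$

The coefficient of $a^2$ is positive for $q<q_0$ and negative for $q>q_0$. Therefore $x_0=0$ in the first case and $x_0>0$ in the second. At $q=q_0$, the function $\omega$ is a pointwise limit of increasing functions, so $x_0=0$ there as well.

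*Step 3: the shape of $\sigma$.* From (5),

$$\frac{\tau\sigma'(\tau)}{\sigma(\tau)}=\omega(\beta\tau)-\omega(\tau).$$

The right side is positive if $\tau\le x_0$, negative if $\beta\tau\ge x_0$, and strictly decreasing in between. It is also negative for $\tau$ near $1$. The lemma follows, with $\tau_0=0$ exactly when $x_0=0$. ∎

## Appendix B: Proof of the Inequality in (29)

Let $y=\sqrt{p/(1-p)}$, $v=\frac23$ and $u=\ln\frac32$, so that $Z=2y/(1+y^2)$ and $\cosh u=\frac{13}{12}$. If $y\ge v$, then $\frac{13}{12}Z\ge1$ and there is nothing to prove.

Otherwise, choose $\alpha=\frac12+u/\ell$, which is less than $1$. By (4), $z_\alpha(p)=\frac{13}{12}Z$. It remains to bound $h_\alpha(p)$. We have $y^{2\alpha}=vy$ and $\frac1{1-\alpha}=2+\frac{2u}{\ln(v/y)}$, and therefore

$$h_\alpha(p)\ln2=\ln(1+y^2)+\Big(2+\frac{2u}{\ln(v/y)}\Big)\ln\frac{1+vy}{1+y^2}.$$

It follows that

$$\frac{2\ln2}Z\,h_\alpha(p)\le\frac{(1+y^2)\ln(1+y^2)}y+2(v-y)+2u\,\frac{v-y}{\ln(v/y)}\tag{33}$$

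$$\le2v+\frac{uv}3+\frac{4u}3\sqrt{vy}-\Big(1-\frac{v^2}2-\frac u3\Big)y\tag{34}$$

$$\le2v+\frac{uv}3+\frac{4u^2v}{9\left(1-\frac{v^2}2-\frac u3\right)},\tag{35}$$

where

- (33) follows from $\ln t\le t-1$;
- (34) follows from $(1+t)\ln(1+t)\le t+t^2/2$ with $t=y^2$, from $y<v$, and from Simpson's rule, which gives
$$\frac{v-y}{\ln(v/y)}=\int_0^1v^sy^{1-s}\,ds\le\frac{v+4\sqrt{vy}+y}6$$
because the integrand has a positive fourth derivative;
- (35) follows by maximizing a quadratic in $\sqrt y$.

The right side of (35) equals $1.4992\ldots$, whereas $\frac{13}6\ln2=1.5018\ldots$. Hence $h_\alpha(p)<\frac{13}{12}Z$. ∎
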